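# The Baum–Connes conjecture and exactness for full groups of groupoid models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A groupoid correspondence on a countable group has a groupoid model, and hence a topological full group. We prove that this full group is K-amenable and satisfies the Baum–Connes conjecture with coefficients whenever the original group is amenable. The correspondence need not be proper. For general groups, we reduce the maximal Baum–Connes conjecture to finite wreath products. For proper correspondences, we do the same for the reduced conjecture, and we reduce exactness to that of Thompson's group $V$.

## 1. Introduction

We study the C\*-algebras of the topological full groups that come from self-similar actions. Meyer [15] realises the relative Cuntz–Pimsner algebra of a groupoid correspondence as the C\*-algebra of a groupoid model $\mathcal M$. For a correspondence $\mathcal X$ on a group $G$, the full group $\Gamma$ of $\mathcal M$ is a group of unitaries in that algebra.

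If $\mathcal X/G$ is finite, these groups include the Higman–Thompson groups and the groups of Scott [18] and Nekrashevych [16]. The relative construction in [15] also covers infinite $\mathcal X/G$, that is, self-similar actions over infinite alphabets.

For trivial $G$, the Baum–Connes conjecture for the Higman–Thompson groups follows from their a-T-menability and the Higson–Kasparov Theorem [8, 12]. In general, $\Gamma$ is not a-T-menable. It still acts on an affine Hilbert space, but the action is not proper. Our task is to pass from stabilisers to the whole group.

For actions on trees, this is done by Oyono-Oyono [17], and Julg and Valette [13] prove K-amenability when the stabilisers are amenable. Brodzki, Guentner and Higson [4] extend the Julg–Valette construction to cube complexes of bounded geometry. The complexes relevant here have infinite dimension and, for infinite alphabets, are not locally finite.

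We therefore prove two results for arbitrary commensurating actions. The first cuts the spectrum of the centre of the Higson–Kasparov algebra into pieces that are induced from stabilisers. The second combines the Julg–Valette homotopy with slowly varying weights, a device of Higson and Kasparov. For finite alphabets, we get sharper statements by mapping $\Gamma$ to Neretin's group. Theorem 6.1 collects the results.

Two questions are not settled. We do not decide whether $V$ is exact. We only show that the exactness of all the full groups over finite alphabets depends on this one case and on the image of $G$. For infinite alphabets, we obtain the reduced conjecture only when $G$ is amenable.

## 2. The full group of a groupoid model

Let $G$ be a countable group and $\mathcal X$ a countable set with commuting left and right $G$-actions, the right one free. Choose a fundamental domain $\Sigma$ for the right action and assume $|\Sigma|\ge2$. Write $g\cdot x=g(x)\cdot g|_x$ with $g(x)\in\Sigma$ and $g|_x\in G$, and extend this notation to the set $\Sigma^*$ of finite words.

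We use the following description of the groupoid model (see [15, Sections 5, 6 and 9]).

- If $\Sigma$ is finite, we take $\mathcal R=G^0$. The object space is $\Omega=\Sigma^{\mathbb N}$.
- If $\Sigma$ is infinite, we must take $\mathcal R=\emptyset$. Then $\Omega=\Sigma^*\sqcup\Sigma^{\mathbb N}$.

Let $Z(w)\subseteq\Omega$ be the cone of all words with prefix $w$. The *basic sets*
$$Z(w)\setminus\bigcup_{x\in E}Z(wx),\qquad E\subseteq\Sigma\text{ finite},$$
form a basis of compact open sets. The groupoid $\mathcal M$ is covered by slices $\theta(v,g,w)$, which act by $w\omega\mapsto v\,g(\omega)$ and satisfy
$$\theta(v,g,w)|_{Z(wu)}=\theta\bigl(v\,g(u),\,g|_u,\,wu\bigr).$$
Two such slices contain the same arrow at a point exactly when this rule gives them a common restriction to a cone containing that point. We do not assume $\mathcal M$ to be Hausdorff.

**Definition 2.1.** The *full group* $\Gamma$ consists of the compact open slices of $\mathcal M$ with source and range $\Omega$. Let $\bar G\subseteq\Gamma$ be the image of $G$ under $g\mapsto\theta(\emptyset,g,\emptyset)$.

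By compactness, each $\gamma\in\Gamma$ is a finite disjoint union of slices $\theta(v,g,w)$, each restricted to a basic set with top word $w$. So $\Gamma$ is countable. We have $\bar G=G$ if $\Sigma$ is infinite or if $G$ acts faithfully on $\Sigma^*$.

Let $P$ be a set of $n$ words with disjoint cones. The slices $\bigsqcup_{w\in P}\theta(\sigma w,g_w,w)$ for $\sigma\in\operatorname{Sym}(P)$ and $g_w\in G$, extended by units, form a subgroup
$$\Gamma(P)\cong\bar G\wr\operatorname{Sym}(n).\tag{2.2}$$

**Example 2.3.** If $G$ is trivial and $|\Sigma|=d<\infty$, then $\mathcal M$ is the Cuntz groupoid and $\Gamma$ is the Higman–Thompson group $V_d$. For general $G$, the elements with all labels $g=1$ form a copy of $V_d$ in $\Gamma$. The group $V_d$ has finite abelianisation [11], and the groups $V_d$ for $d\ge2$ embed into each other [3]. We write $V=V_2$.

We say that a countable group satisfies $\mathrm{BC}_{\mathrm r}$ or $\mathrm{BC}_{\max}$ if its assembly map is invertible for all separable coefficient algebras, using the reduced or the full crossed product, respectively. We use the following facts for both versions [1, 2, 6].

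- **(P1)** The property passes to subgroups and to increasing unions.
- **(P2)** The assembly map for $\operatorname{Ind}_\Lambda^\Gamma B$ is invertible if and only if the assembly map for the $\Lambda$-algebra $B$ is invertible.
- **(P3)** Both sides of the assembly map are homological functors on $KK^\Gamma$ that commute with countable direct sums.

A countable group is *K-amenable* if $1\in KK^\Gamma(\mathbb C,\mathbb C)$ has a cycle whose representation is weakly contained in the regular one. Equivalently, all quotient maps $A\rtimes\Gamma\to A\rtimes_{\mathrm r}\Gamma$ are KK-equivalences [7]. Then $\mathrm{BC}_{\mathrm r}$ and $\mathrm{BC}_{\max}$ are equivalent.

## 3. Commensurating actions

In this section, $\Gamma$ is any countable group acting on a countable set $W$. We fix $A\subseteq W$ such that $gA\triangle A$ is finite for all $g\in\Gamma$. Call $B\subseteq W$ *commensurate* if $B\triangle A$ is finite. Call a subgroup of $\Gamma$ *elliptic* if it preserves a commensurate set.

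The group $\Gamma$ acts isometrically on the affine Hilbert space $H=1_A+\ell^2_{\mathbb R}(W)$. Give $Z=H\times[0,\infty)$ the weakest topology for which all functions
$$(\xi,t)\mapsto t^2+\|\xi-\eta\|^2,\qquad\eta\in H,$$
are continuous. This is a second countable, locally compact Hausdorff space. The coordinates $\xi_w$ are continuous on it, and $\Gamma$ acts on it without changing $t$.

Higson and Kasparov [12] construct a nuclear $\Gamma$-$C_0(Z)$-algebra $\mathcal A(H)$, and Bott and Dirac morphisms that make $C_0(\mathbb R)$ a retract of $\mathcal A(H)$ in $\Gamma$-equivariant E-theory. This part of their work holds for every affine isometric action. Properness is needed only to make $\mathcal A(H)$ a proper algebra.

**Theorem 3.1.** *If all elliptic subgroups satisfy $\mathrm{BC}_{\max}$, then so does $\Gamma$.*

*Proof.* Call a separable $\Gamma$-algebra *good* if its maximal assembly map is invertible. Both sides of this map factor through equivariant E-theory, have long exact sequences for all extensions, and commute with inductive limits [6, 10, 12]. So goodness passes to retracts in E-theory, to extensions, and to closures of increasing unions of invariant ideals. The suspension of any algebra $D$ is a retract of $D\otimes\mathcal A(H)$. Hence it suffices to prove that all $\Gamma$-$C_0(Z)$-algebras are good.

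If $(\xi_i,t_i)\to(\xi,t)$, then
$$t_i^2+\|\xi_i-\xi\|^2\to t^2.\tag{3.2}$$
So the invariant sets $\{t^2<c\}$ are open. Filtering by these sets, we may restrict attention to algebras over
$$Z_k=\{(\xi,t): k/100\le t^2<(k+1)/100\}.$$
For a sequence that converges within $Z_k$, (3.2) gives
$$\limsup\|\xi_i-\xi\|\le 1/10.\tag{3.3}$$

For rational $\vartheta\in(1/3,2/3)$, put
$$U_\vartheta=\{(\xi,t)\in Z_k:\xi_w\ne\vartheta\text{ for all }w\},\qquad \beta_\vartheta(\xi,t)=\{w:\xi_w>\vartheta\}.$$
The set $U_\vartheta$ is invariant, and $\beta_\vartheta$ is an equivariant map to the countable set of commensurate subsets. The sets $U_\vartheta$ cover $Z_k$, because each $\xi$ has only finitely many coordinates in $(1/3,2/3)$.

Let $(\xi_i,t_i)\to(\xi,t)\in U_\vartheta$ within $Z_k$. Outside a finite set $E$, all $\xi_w$ lie within $1/10$ of $1_A(w)$. By (3.3), for large $i$, all $\xi_{i,w}$ with $w\notin E$ lie within $3/10$ of $1_A(w)$. The coordinates in $E$ converge to numbers different from $\vartheta$. Thus $U_\vartheta$ is open in $Z_k$ and $\beta_\vartheta$ is locally constant on it.

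Consequently, an algebra over an invariant, locally closed subset of $U_\vartheta$ is a direct sum of algebras induced from elliptic subgroups. It is good by (P2) and (P3). Enumerate the sets $U_\vartheta$ and filter $Z_k$ by their finite unions. This shows that all algebras over $Z_k$ are good. ∎

**Theorem 3.4.** *If all elliptic subgroups are amenable, then $\Gamma$ is K-amenable and satisfies $\mathrm{BC}_{\mathrm r}$.*

*Proof.* Amenable groups satisfy $\mathrm{BC}_{\max}$ by [12]. By Theorem 3.1, only K-amenability remains to be shown.

*The representations.* Grade $\mathbb C^3$ with even basis vectors $o,a$ and an odd basis vector $b$. Let $\mathcal H$ be the graded tensor product of copies of $\mathbb C^3$ indexed by $W$, with reference vector $o$. Up to signs, it has an orthonormal basis indexed by the maps $W\to\{o,a,b\}$ that equal $o$ almost everywhere. Permuting the factors, with the Koszul signs, defines a representation $\pi_0$ of $\Gamma$.

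Let $r_w(\alpha)$ rotate the plane spanned by $o,a$ in the factor $w$ through the angle $\alpha$, and fix $b$. The finitely supported functions $c_g=1_{gA}-1_A$ satisfy $c_{gh}=c_g+gc_h$. Therefore
$$\pi_\alpha(g)=\prod_{w\in W}r_w\bigl(\alpha c_g(w)\bigr)\cdot\pi_0(g)$$
is a representation. For each $g$, it is norm continuous in $\alpha$.

The representation $\pi_{\pi/2}$ permutes the basis up to signs. Assign to a basis vector the set of all $w\in A$ with entry $o$ and all $w\notin A$ with entry $a$. This set is commensurate, and the assignment is equivariant for $\pi_{\pi/2}$. So $\pi_{\pi/2}$ is a sum of representations induced from characters of amenable subgroups. It is therefore weakly contained in the regular representation.

*The operator.* Let $d_w$ be the odd operator that exchanges $a$ and $b$ and kills $o$ in the factor $w$. For finite $U\subseteq W$, let $\mathcal H_U$ be spanned by the basis vectors that differ from $o$ exactly on $U$. The operators $d_w$ for $w\in U$ restrict to anticommuting self-adjoint unitaries on this finite-dimensional space. For $\lambda\colon W\to[0,\infty)$, define
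$$F_\lambda|_{\mathcal H_U}=\|\lambda|_U\|_2^{-1}\sum_{w\in U}\lambda(w)d_w,$$
interpreted as $0$ if $\lambda|_U=0$. If $\lambda|_U\neq0$, the anticommutation relations give
$$\|(F_\lambda-F_{\lambda'})|_{\mathcal H_U}\|\le\frac{2\,\|(\lambda-\lambda')|_U\|_2}{\|\lambda|_U\|_2}.\tag{3.5}$$
Suppose that $\lambda\ge1$ is proper and that $\lambda'/\lambda\to1$ at infinity. Then $\|\lambda|_U\|_2\to\infty$, and the right side of (3.5) tends to $0$, as $U$ leaves every finite collection of sets. So $F_\lambda-F_{\lambda'}$ is compact.

Enumerate $\Gamma$ as $(g_i)$. Choose increasing finite sets $W_n$, $n\ge1$, that exhaust $W$ and satisfy $g_i^{\pm1}W_n\subseteq W_{n+1}$ for $i\le n$. Put $\lambda(w)=\min\{n:w\in W_n\}$. Then $\lambda$ is proper and $g\lambda/\lambda\to1$ for all $g$. Since $\pi_0(g)F_\lambda\pi_0(g)^*=F_{g\lambda}$, the commutator $[F_\lambda,\pi_0(g)]$ is compact.

Setting $\lambda$ to zero on $gA\triangle A$ changes $F_\lambda$ by a compact operator. The changed operator commutes with the rotations in $\pi_\alpha(g)$. Moreover, $1-F_\lambda^2$ has rank one. So $(\mathcal H,\pi_\alpha,F_\lambda)$ for $0\le\alpha\le\pi/2$ is a homotopy of Kasparov cycles.

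*The class at $\alpha=0$.* Consider the strongly continuous family $F_{\lambda^s}$ for $s\in[0,1]$. Fix $g$. The function $\log(g\lambda/\lambda)$ is bounded and vanishes at infinity. By (3.5), there is a constant $C_g$ with $\|F_{\lambda^s}-F_{g\lambda^s}\|\le C_gs$. For each $s_0>0$, the norms of this difference on $\mathcal H_U$ tend to $0$ uniformly for $s\ge s_0$.

Hence $s\mapsto F_{\lambda^s}-F_{g\lambda^s}$ is a norm continuous family of compact operators, and we have a second homotopy of cycles. At $s=0$, the operator is equivariant, vanishes on $\mathcal H_\emptyset=\mathbb C$, and is unitary on the complement. This cycle represents $1$. ∎

## 4. Infinite alphabets

We return to the full group $\Gamma$ and assume that $\Sigma$ is infinite. The arrows of $\mathcal M$ whose source is the empty word form the set
$$\mathcal P=\bigsqcup_{n\ge0}\mathcal X_n\cong\Sigma^*\times G,$$
where $\mathcal X_n$ is the $n$-fold composite of $\mathcal X$. The group $\Gamma$ acts on $\mathcal P$ by left multiplication, commuting with the free right $G$-action. This action is faithful, because a piece $\theta(v,g,w)$ of $\gamma$ sends $(w,1)$ to $(v,g)$.

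Let $W$ be the quotient of $\mathcal P\times\mathcal X\times\mathcal P$ by
$$(p,x,q)\sim(pg,\,g^{-1}xh,\,qh),\qquad g,h\in G,$$
with the action $\gamma[p,x,q]=[\gamma p,x,\gamma q]$. We regard $[p,x,q]$ as a labelled edge from $pG$ to $qG$ on the vertex set $\mathcal P/G=\Sigma^*$. Let $A$ consist of the classes $[p,x,px]$. These correspond bijectively to the edges of the tree $\Sigma^*$.

**Lemma 4.1.** *The set $\gamma A\triangle A$ is finite for each $\gamma\in\Gamma$. Every elliptic subgroup embeds into $G\wr\operatorname{Sym}(n)$ for some $n$.*

*Proof.* Decompose $\gamma$ over a finite partition into basic sets. If both ends of a tree edge $[p,x,px]$ lie in the same piece, then $\gamma(px)=\gamma(p)x$. Otherwise, the target of that edge is the top word of a piece, which happens for only finitely many edges. Applying this to $\gamma$ and $\gamma^{-1}$ proves the first claim.

Let $\Lambda$ preserve a commensurate set $B$. Call $[p,x,q]\in B$ *ambiguous* if $[p,x,q']\in B$ for some $q'\ne q$. Let $D$ consist of the vertices that

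- are not the target of exactly one edge of $B$, or
- lie on a directed cycle in $B$, or
- are the target of an ambiguous edge.

This set is $\Lambda$-invariant. It is finite because $B$ differs from the tree in finitely many edges. Indeed, a vertex on a cycle is a prefix of the source of an edge in $B\setminus A$, and each edge in $B\setminus A$ makes at most one tree edge ambiguous.

Start at any vertex and follow incoming edges of $B$ backwards. Tree edges shorten the word, and there are only finitely many other edges. So we either reach a vertex without a unique incoming edge or enter a cycle. In both cases we reach $D$.

Suppose that $\gamma\in\Lambda$ fixes all points of $\mathcal P$ over $D$. Let $qG\notin D$ have the incoming edge $[p,x,q]$, and suppose that $\gamma p=p$. Then $[p,x,\gamma q]\in B$, so $\gamma q=q$ because the edge is not ambiguous. By induction along the backward paths, $\gamma$ fixes all of $\mathcal P$.

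Thus $\Lambda$ acts faithfully on the free $G$-set over $D$. The automorphism group of that $G$-set is $G\wr\operatorname{Sym}(D)$. ∎

## 5. Finite alphabets

Now let $|\Sigma|=d<\infty$, and let $K$ be the automorphism group of the rooted tree $\Sigma^*$. A *similarity* is a map $Z(w)\to Z(v)$, $w\omega\mapsto v\,k(\omega)$, with $k\in K$. Neretin's group $N$ consists of the homeomorphisms of $\Omega$ that are locally similarities. It is a second countable, totally disconnected, locally compact group, in which $K$ is compact open and $V_d$ is dense. The action of $\Gamma$ on $\Omega$ gives a homomorphism $\pi\colon\Gamma\to N$ with dense image.

The next lemma is well known, and the argument is essentially Farley's [8].

**Lemma 5.1.** *The group $N$ is a-T-menable.*

*Proof.* Put $\iota_w(\omega)=w\omega$. Let $Y$ be the set of maps $n\iota_w$ with $n\in N$ and $w\in\Sigma^*$, modulo precomposition with $K$. The group $N$ acts on $Y$ with open stabilisers. Let $A_0=\{[\iota_w]:w\in\Sigma^*\}$, and let $D(n)$ be the set of words $w$ for which $n|_{Z(w)}$ is not a similarity onto a cone. This set is finite and closed under prefixes, and
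$$|nA_0\triangle A_0|=|D(n)|+|D(n^{-1})|.$$
If $|D(n)|\le m$, then $n$ maps the cones of depth $m$ by similarities onto a partition into $d^m$ cones. There are only finitely many such partitions, so these $n$ lie in a compact set. Thus the action on $1_{A_0}+\ell^2(Y)$ is metrically proper. ∎

**Lemma 5.2.** *If $C\subseteq N$ is a compact subgroup, then $\pi^{-1}(C)$ lies in an increasing union of subgroups of the form (2.2).*

*Proof.* Put $\ell(n,\omega)=|v|-|w|$ if $n$ is a similarity $Z(w)\to Z(v)$ near $\omega$. This is a locally constant cocycle on $N\times\Omega$. So $h(\omega)=\max_{c\in C}\ell(c,\omega)$ is locally constant and satisfies
$$h(c\omega)=h(\omega)-\ell(c,\omega)\qquad\text{for }c\in C.$$
For large $m$, let $P_m$ be the set of words $w$ such that $h=m-|w|$ on $Z(w)$. Their cones partition $\Omega$, and $P_{m+1}=P_m\Sigma$. Hence $\Gamma(P_m)\subseteq\Gamma(P_{m+1})$.

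Let $\pi(\gamma)\in C$. For large $m$, the restriction of $\gamma$ to $Z(w)$ has the form $\theta(v,g,w)$ for each $w\in P_m$. On $Z(v)$, the function $h$ equals $m-|w|-(|v|-|w|)=m-|v|$. So $v\in P_m$, and $\gamma\in\Gamma(P_m)$. ∎

**Proposition 5.3.** *The algebras induced from the subgroups $\pi^{-1}(C)$, for compact open $C\subseteq N$, generate $KK^\Gamma$ as a localising subcategory.*

*Proof.* For an a-T-menable group, the algebras induced from compact subgroups generate the equivariant Kasparov category [12, 14]. This applies to $N$ by Lemma 5.1. Compact open subgroups suffice, because every compact subgroup of $N$ lies in one.

The functor $\pi^*\colon KK^N\to KK^\Gamma$ is triangulated and preserves countable direct sums. Since $\Gamma$ acts transitively on $N/C$, it sends an algebra induced from $C$ to one induced from $\pi^{-1}(C)$. So $\mathbb C$ belongs to the subcategory in the statement. That subcategory is closed under tensoring with any $\Gamma$-algebra $D$, because $(\operatorname{Ind}B)\otimes D\cong\operatorname{Ind}(B\otimes D)$. ∎

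We turn to exactness. For a subgroup $\Lambda$ of a countable group $\Gamma$, consider the following condition.

> $(\mathrm A_\Lambda)$ For each finite $S\subseteq\Gamma$ and $\varepsilon>0$, there are a finite set $E\subseteq\Gamma/\Lambda$ and probability measures $\zeta_g$ supported in $gE$, for $g\in\Gamma$, with $\|\zeta_g-\zeta_{gs}\|_1\le\varepsilon$ for all $g\in\Gamma$ and $s\in S$.

For trivial $\Lambda$, this is property A, which is equivalent to exactness. Exactness passes to subgroups, extensions and increasing unions. These facts and the following lemma are standard (see [5, Chapter 5]).

**Lemma 5.4.** *If $\Lambda$ is exact and $(\mathrm A_\Lambda)$ holds, then $\Gamma$ is exact.*

*Proof.* Choose a section $\sigma\colon\Gamma/\Lambda\to\Gamma$ and put $a(g,y)=\sigma(y)^{-1}g\,\sigma(g^{-1}y)\in\Lambda$. Fix $S,\varepsilon,E,\zeta$ as above. For $y\in gE$ and $s\in S$, the elements
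$$a(g,y)^{-1}a(gs,y)=\sigma(g^{-1}y)^{-1}s\,\sigma(s^{-1}g^{-1}y)$$
range over a finite subset of $\Lambda$. Let $(\xi_l)_{l\in\Lambda}$ witness property A for this subset and $\varepsilon$, with $\xi_l$ supported in $lE'$. Then
$$\eta_g=\sum_y\zeta_g(y)\,\sigma(y)\xi_{a(g,y)}$$
is supported in $g\,\sigma(E)E'$, and $\|\eta_g-\eta_{gs}\|_1\le2\varepsilon$. ∎

**Proposition 5.5.** *If $V_d$ is exact, then $\Gamma$ satisfies $(\mathrm A_\Lambda)$ for $\Lambda=\pi^{-1}(K)$.*

*Proof.* Let $L=V_d\cap K$. This is a locally finite, commensurated subgroup of $V_d$, and $\Gamma/\Lambda=N/K=V_d/L$. Choose a right invariant mean on $L$ and translate it to each right coset $Lv$. We obtain a finitely additive measure $m$ on the sets covered by finitely many right cosets. It is invariant under right multiplication by $V_d$.

For $s\in V_d$, put $L_s=L\cap sLs^{-1}$. The ratio $[L:L_s]/[sLs^{-1}:L_s]$ is a homomorphism $V_d\to\mathbb Q_{>0}$. It is trivial because $V_d$ has finite abelianisation. So we may write $L=\bigsqcup_iL_sa_i$ and $sLs^{-1}=\bigsqcup_iL_sb_i$ with the same finite index set. For all $v\in V_d$,
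$$vL=\bigsqcup_ivL_sa_i,\qquad vsL=\bigsqcup_i(vL_sa_i)\cdot a_i^{-1}b_is.\tag{5.6}$$
Taking $v=1$ shows that every left coset of $L$ has measure $1$.

Given a finite set $S\subseteq\Gamma$, choose a finite set $S_1\subseteq V_d$ with $K\pi(S)K=S_1K$. Let $(\xi_u)_{u\in V_d}$ witness property A for $\varepsilon$ and all the elements $a_i^{-1}b_is$ with $s\in S_1$. Say $\xi_u$ is supported in $uE$. Let $\bar\xi_u$ be its image on $N/K$, and put
$$\zeta_{vK}=\int_{vL}\bar\xi_u\,dm(u).$$
All the integrands are supported in the finite set $v\cdot KEK/K$, so this is a probability measure on that set. By (5.6) and right invariance, $\|\zeta_{vK}-\zeta_{vsK}\|_1\le\varepsilon$ for $s\in S_1$.

If $\pi(g)\in vK$ and $s\in S$, then $\pi(gs)\in vS_1K$. Thus $g\mapsto\zeta_{\pi(g)K}$ has the required properties. ∎

## 6. The main theorem

**Theorem 6.1.** *Let $\mathcal X$ be a countable groupoid correspondence on a countable group $G$ with $|\mathcal X/G|\ge2$. Let $\Gamma$ and $\bar G$ be as in Definition 2.1.*

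1. *$\Gamma$ satisfies $\mathrm{BC}_{\max}$ if and only if $\bar G\wr\operatorname{Sym}(n)$ does so for all $n$.*
2. *If $\bar G$ is amenable, then $\Gamma$ is K-amenable and satisfies $\mathrm{BC}_{\mathrm r}$.*

*If $\mathcal X/G$ is finite, then the following hold as well.*

3. *$\Gamma$ satisfies $\mathrm{BC}_{\mathrm r}$ if and only if $\bar G\wr\operatorname{Sym}(n)$ does so for all $n$.*
4. *The conclusion of (2) holds whenever $\bar G$ is a-T-menable.*
5. *$\Gamma$ is exact if and only if both $\bar G$ and Thompson's group $V$ are exact.*

*Proof.* The conditions in (1), (3) and (5) are necessary, because $\Gamma$ contains the groups in question by (2.2) and Example 2.3.

If $\mathcal X/G$ is infinite, then (1) and (2) follow from Lemma 4.1, (P1), and Theorems 3.1 and 3.4.

Let $\mathcal X/G$ be finite. Under the hypothesis in (1) or (3), Lemma 5.2 and (P1) show that the groups $\pi^{-1}(C)$ satisfy the corresponding conjecture. By (P2) and (P3), the algebras with invertible assembly map form a localising subcategory that contains the generators in Proposition 5.3. This proves (1) and (3).

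If $\bar G$ is a-T-menable, then so are the groups $\pi^{-1}(C)$. Indeed, a-T-menability passes to finite products, finite index overgroups, increasing unions and subgroups. Their Kasparov categories are therefore generated by algebras induced from finite subgroups. By Proposition 5.3 and induction in stages, the same holds for $KK^\Gamma$. On these generators, the assembly map is invertible and full and reduced crossed products agree. This proves (4), and hence (2).

Finally, let $\bar G$ and $V$ be exact. Then $V_d$ is exact by Example 2.3, and $\pi^{-1}(K)$ is exact by Lemma 5.2. Proposition 5.5 and Lemma 5.4 prove (5). ∎

## 7. Some more examples

**Example 7.1.** An injective endomorphism $\varphi$ of $G$ defines the correspondence $\mathcal X=G$ with $g\cdot x\cdot h=gx\varphi(h)$. Let $G=\mathbb Z\wr\mathbb Z$, and let $\varphi$ double all lamps. Its image has infinite index, so $\mathcal X$ is not proper. Theorem 6.1(2) shows that the full group of its groupoid model is K-amenable and satisfies the Baum–Connes conjecture with coefficients.

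**Example 7.2.** The group $G=\mathbb Z^2\rtimes\mathrm{GL}_2(\mathbb Z)$ has a faithful self-similar action on four letters. The resulting group $\Gamma$ is finitely presented, and its commutator subgroup is simple and has finite index [16, 18].

The group $G\wr\operatorname{Sym}(n)$ is an extension with abelian kernel and a-T-menable quotient, so it satisfies $\mathrm{BC}_{\mathrm r}$ by [6, 12]. By Theorem 6.1(3), the finitely presented simple group $[\Gamma,\Gamma]$ satisfies the Baum–Connes conjecture with coefficients. It is not a-T-menable, because it contains a finite index subgroup of $G$ and the pair $(G,\mathbb Z^2)$ has relative property (T).

**Remark 7.3.** In Theorem 6.1(2), the amenable group cannot be replaced by an amenable étale groupoid. Let $\mathcal G$ be the product of $n-1$ copies of the Cuntz groupoid on two letters, and let $\mathcal X=\mathcal G\sqcup\mathcal G$. The groupoid model is the product of $n$ copies, and its full group is the Brin–Thompson group $nV$. For large $n$, this infinite group has property (T) by [9], so it is not K-amenable.
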